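# A short proof of the Einstein relation for random walks on graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Telcs proved that, on a weighted graph with volume doubling and the time comparison principle, the mean exit time of a ball is comparable to resistance times volume and to the inverse Dirichlet eigenvalue. We prove this from the definitions in under a page, with explicit constants. The proof uses the mean exit time itself, truncated, as a test function for the resistance. We also show that volume doubling is necessary, and we give short self-contained proofs of Telcs's two variants under the elliptic Harnack inequality.

## 1. The theorem

Let $\Gamma$ be an infinite, connected, locally finite graph with edge weights $\mu_{xy}=\mu_{yx}>0$ and graph distance $d$. Put $\mu(x)=\sum_{y\sim x}\mu_{xy}$. The random walk $(X_k)$ has transition probabilities $P(x,y)=\mu_{xy}/\mu(x)$. Write $L=I-P$ and, for finitely supported functions,

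$$\langle f,h\rangle=\sum_x f(x)h(x)\mu(x),\qquad 
\mathcal E(f,h)=\langle Lf,h\rangle=\sum_{\text{edges }xy}\mu_{xy}\,(f(x)-f(y))(h(x)-h(y)).$$

For finite sets $\emptyset\ne A\subseteq B$, let $\tau_B=\min\{k\ge0:X_k\notin B\}$, and define the mean exit time, Dirichlet eigenvalue and resistance by

$$u_B(y)=\mathbb E_y\tau_B,\qquad
\lambda(B)=\min_{f\ne0,\ f|_{B^c}=0}\frac{\mathcal E(f,f)}{\langle f,f\rangle},\qquad
\frac1{\rho(A,B^c)}=\min_{f|_A=1,\ f|_{B^c}=0}\mathcal E(f,f).$$

The function $u_B$ is finite and increases with $B$. Let $B(x,R)=\{y:d(x,y)<R\}$. As in [T1], put

$$V(x,R)=\mu(B(x,R)),\qquad v(x,r,R)=V(x,R)-V(x,r),\qquad \rho(x,r,R)=\rho(B(x,r),B(x,R)^c),$$

$$E(x,R)=u_{B(x,R)}(x),\qquad \overline E(x,R)=\max u_{B(x,R)},\qquad \lambda(x,R)=\lambda(B(x,R)).$$

*Volume doubling* and *time comparison* require, for all $x\in\Gamma$ and $R>0$,

$$V(x,2R)\le D\,V(x,R),\tag{VD}$$

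$$E(x,2R)\le T\,E(y,R)\quad\text{for all }y\in B(x,R).\tag{TC}$$

Condition $(p_0)$ says that $P(x,y)\ge p_0>0$ whenever $x\sim y$.

**Theorem 1.** *Assume (VD) and (TC). For $x\in\Gamma$ and $R\ge1$, write $\rho=\rho(x,R,2R)$ and $v=v(x,R,2R)$. Then*

$$D^{-1}\rho v\ \le\ \lambda(x,2R)^{-1}\ \le\ \overline E(x,2R)\ \le\ T\,E(x,2R)\ \le\ D^4T^2\rho v .$$

*In particular the Einstein relation holds, uniformly in $x$ and $R\ge1$:*

$$E(x,2R)\asymp\rho(x,R,2R)\,v(x,R,2R).\tag{ER}$$

The restriction $R\ge1$ loses nothing. For $1/2<R<1$ both balls are the same as for $R=1$. For $R\le1/2$ the annulus is empty, so (ER) cannot hold.

### Earlier work

Theorem 1 is due to Telcs [T1, Theorems 3.1 and 3.9], who also assumes $(p_0)$ and does not specify the constants. It is restated in [T2], and his proof is the only one I know in this generality. For the lower bound on $E$ he quotes two eigenvalue inequalities from earlier papers. For the upper bound he:

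1. builds a second graph and a second walk by collapsing $B(x,R)$ to a vertex;
2. bounds that walk's exit time, using the symmetry of its Green kernel, the fact that the kernel is largest at its pole, and the identification of that value with a resistance;
3. applies the strong Markov property on the sphere of radius $3R/2$;
4. iterates (TC) to return from that sphere to $x$.

Telcs proves (ER) under two further sets of hypotheses, both containing the elliptic Harnack inequality [T1, Theorems 5.1 and 6.2]. Those proofs rest on Green function estimates of Grigor'yan–Telcs [GT] and Barlow [B], and on a resistance doubling theorem proved by a covering argument [T1, Theorem 4.6]. Grigor'yan and Hu [GH] later related exit times and resistances in local Dirichlet spaces, again using the Harnack inequality and Green functions.

### What is new

- **The proof of Theorem 1 (Section 2).** Steps 1–4 are replaced by the single line (2) below and the fact that an annulus contains a ball. The two eigenvalue inequalities are proved as well. No auxiliary graph, Green kernel, hitting probability or strong Markov property is used, and neither is $(p_0)$.
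- **A converse (Section 3).** Under (TC), the Einstein relation is equivalent to (VD). I have not found this in the literature.
- **A direct reduction of [T1, Theorem 5.1] to Theorem 1 (Section 4).** One maximum principle argument shows that the hypotheses of that theorem imply (TC), even without (VD). In [T1] this implication is obtained under (VD), as a consequence of (ER).

Section 2 alone is the complete proof of the main theorem. The later sections are supplements.

I claim no novelty for the individual inequalities of Lemma 2. The two involving $\lambda$ are classical. The other can also be deduced from the formula for the mean hitting time started from the equilibrium measure [Be, Appendix A]. I know the device of building cutoff functions from potentials from [AB] and [GHL]. The simplification comes from applying it to the exit time of the original ball. Condition (TC) says that the minimum of this function on the inner ball is comparable to its maximum, and this closes a cycle of inequalities.

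## 2. Proof of Theorem 1

**Lemma 2.** *Let $\emptyset\neq A\subseteq B$ be finite. Put $u=u_B$, $m=\min_Au$, $M=\max u$, $\rho=\rho(A,B^c)$ and $\lambda=\lambda(B)$. Then*

$$m\le\rho\,\mu(B)\qquad\text{and}\qquad \rho\,\mu(A)\le\lambda^{-1}\le M .$$

*Proof.* Conditioning on the first step gives $Lu=1$ on $B$. Hence

$$\mathcal E(u,f)=\langle1,f\rangle\quad\text{whenever $f$ vanishes off }B.\tag{1}$$

Take $f=\min(u,m)$. Then $f/m$ is $1$ on $A$ and $0$ off $B$. Across every edge, the increment of $f$ lies between $0$ and the increment of $u$. Therefore

$$m^2/\rho\ \le\ \mathcal E(f,f)\ \le\ \mathcal E(u,f)\ =\ \langle1,f\rangle\ \le\ m\,\mu(B).\tag{2}$$

Next, every $f$ that is $1$ on $A$ and $0$ off $B$ satisfies $\mathcal E(f,f)\ge\lambda\langle f,f\rangle\ge\lambda\mu(A)$. So $1/\rho\ge\lambda\mu(A)$.

Finally, let $\varphi$ attain the minimum defining $\lambda$. Replacing it by $|\varphi|$, we may assume $\varphi\ge0$. Since $L\varphi=\lambda\varphi$ on $B$, (1) gives $\langle1,\varphi\rangle=\lambda\langle u,\varphi\rangle\le\lambda M\langle1,\varphi\rangle$. ∎

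*Proof of Theorem 1.* Apply the lemma to $A=B(x,R)$ and $B=B(x,2R)$, and write $E=E(x,2R)$. Note that $M=\overline E(x,2R)$.

*Times.* If $z\in B$, then $B\subseteq B(z,4R)$, so (TC) gives $u(z)\le E(z,4R)\le TE$. If $y\in A$, then $B(y,R)\subseteq B$, so (TC) gives $E\le TE(y,R)\le Tu(y)$. Thus

$$M\le TE\le T^2m .$$

*Volumes.* Put $s=\lceil R/4\rceil-1$ and choose $z$ with $d(x,z)=\lceil R\rceil+s$. The points of $B(z,R/4)$ have distance from $x$ between $\lceil R\rceil$ and $\lceil R\rceil+2s$. The latter number is less than $2R$: it equals $\lceil R\rceil$ if $R\le4$, and it is less than $R+1+R/2$ if $R>4$. So $B(z,R/4)\subseteq B\setminus A$ and $B\subseteq B(z,4R)$. Now (VD) gives

$$\mu(B)\le D^4v.\tag{3}$$

Also $v\le\mu(B)\le D\mu(A)$. Combining these bounds with the lemma,

$$D^{-1}\rho v\le\rho\mu(A)\le\lambda^{-1}\le M\le TE\le T^2m\le T^2\rho\mu(B)\le D^4T^2\rho v.\qquad∎$$

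## 3. Volume doubling is necessary

**Proposition 3.** *Under (TC), the relation (ER) holds if and only if (VD) holds.*

*Proof.* One direction is Theorem 1. Conversely, suppose that $\rho(x,R,2R)v(x,R,2R)\le CE(x,2R)$ for $R\ge1$. By the remark after Theorem 1, this inequality then holds for all $R>0$.

Apply Lemma 2 to $A=B(x,R)$ and $B=B(x,3R/2)$. For $y\in A$ we have $u_B(y)\ge E(y,R/2)\ge T^{-2}E(x,2R)$. Hence

$$E(x,2R)\le T^2\rho(x,R,3R/2)\,V(x,3R/2)\le T^2\rho(x,R,2R)\,V(x,3R/2).$$

It follows that $v(x,R,2R)\le CT^2V(x,3R/2)$, and so $V(x,2R)\le(1+CT^2)V(x,3R/2)$ for all $R>0$. Since $(4/3)^3>2$, (VD) holds with $D=(1+CT^2)^3$. ∎

## 4. The variants with the Harnack inequality

A function $h$ is harmonic in $U$ if $Lh=0$ on $U$. Write $\Phi(x,R)=\rho(x,R,2R)v(x,R,2R)$, and consider the following conditions, each with a constant independent of $x$ and $R$.

- **(H)** If $h\ge0$ is harmonic in $B(x,2R)$, then $\max_{B(x,R)}h\le H\min_{B(x,R)}h$.
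- **(wTC)** $E(x,R)\le T_0E(y,R)$ for all $y\in B(x,R)$.
- **(aD)** For some $K>1$, $\Phi(x,KR)\ge2\Phi(x,R)$ for all $R\ge1$.

**Theorem 4.** *Assume $(p_0)$ and (H).*

*(a) (wTC) implies (TC). Hence (VD) and (wTC) imply all the conclusions of Theorem 1.*

*(b) (VD) and (aD) imply (ER).*

*(c) There is $C$ such that $\rho(x,R,4R)\le C\min\{\rho(x,R,2R),\ \rho(x,2R,4R)\}$ for all $x$ and $R>0$.*

These statements contain Theorems 5.1, 6.2 and 4.6 of [T1], respectively. For one half of (c), Telcs also assumes a bounded covering condition. Barlow and Murugan [BM, Section 3] showed that this condition follows from the Harnack inequality. Our proof uses no covering.

### Preliminaries

Let $U$ be finite, with exterior vertex boundary $\partial U$. The maximum principle says that if $Lw\ge0$ on $U$, then $w\ge\min_{\partial U}w$ on $U$. The Green operator and its kernel are defined by

$$G_Uf(x)=\mathbb E_x\sum_{k<\tau_U}f(X_k)=\sum_y g_U(x,y)f(y)\mu(y).$$

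The function $G_Uf$ is the unique function that vanishes off $U$ and solves $LG_Uf=f$ on $U$. For $f\ge0$ it increases with $U$. The kernel $g_U$ is nonnegative and symmetric, and $g_U(x,\cdot)$ is harmonic in $U\setminus\{x\}$.

For $\emptyset\ne A\subseteq U$, the minimiser $h$ defining $\rho(A,U^c)$ is harmonic in $U\setminus A$ and satisfies $0\le h\le1$. So the *equilibrium density* $e=1_A\,Lh$ is nonnegative and is supported on the vertices of $A$ adjacent to $A^c$. Moreover

$$G_Ue=h,\qquad \langle e,1\rangle=\mathcal E(h,h)=1/\rho(A,U^c).\tag{4}$$

Take $A=B(x,R)$ and evaluate $G_Ue$ at $x$, where it equals $1$. This shows that

$$\rho(B(x,R),U^c)\ \text{ is a weighted average of }g_U(x,\cdot)\text{ over }\ S=\{z:d(x,z)=\lceil R\rceil-1\}.\tag{5}$$

We will use the fact that $R/2\le\lceil R\rceil-1<R$ when $R>1$.

From now on assume $(p_0)$ and (H), and put $H_1=\max(H,1/p_0)$. If $h\ge0$ on $\Gamma$ is harmonic in $B(y,r)$, where $r>0$ is arbitrary, then

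$$h(z)\le H_1h(y)\quad\text{whenever }d(y,z)\le\lceil r/4\rceil.\tag{6}$$

For $r\le4$ this follows from $(p_0)$ and $h(y)=Ph(y)$. For $r>4$ it follows from (H), because $\lceil r/4\rceil<r/2$. Finally,

$$1\le E(z,r)=\frac1{1-P(z,z)}\le\frac1{p_0}\quad\text{for }0<r\le1.\tag{7}$$

### Small balls control large balls

**Lemma 5.** *Let $N\ge1$ be an integer, $r>0$ and $U=B(x,Nr)$. Let $f\ge0$ vanish off $U$, and suppose that $G_{B(y,r)}f(y)\le\varepsilon$ for every $y$. Then $G_Uf\le C_N\varepsilon$, where $C_N=\sum_{j=1}^{8N}H_1^j$.*

*Proof.* Choose a finite set $W$ that contains $B(y,r)$ for every $y$ on a geodesic between two points of $U\cup\partial U$. Put $w=G_Wf$. This function is nonnegative, harmonic in $W\setminus U$ and zero off $W$. It therefore attains its maximum $M$ at some $a\in U$.

For each $y$ as above, $M-w+G_{B(y,r)}f$ is nonnegative and harmonic in $B(y,r)$. By (6),

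$$M-w(z)\le H_1\big(M-w(y)+\varepsilon\big)\quad\text{whenever }d(y,z)\le\lceil r/4\rceil.$$

Every $b\in\partial U$ satisfies $d(a,b)\le2\lceil Nr\rceil\le8N\lceil r/4\rceil$. Start from $M-w(a)=0$ and iterate along a geodesic to get $w(b)\ge M-C_N\varepsilon$.

The function $w-G_Uf$ is harmonic in $U$ and equals $w$ on $\partial U$. It is therefore at least $M-C_N\varepsilon$ on $U$. Since $w\le M$, the lemma follows. ∎

*Proof of Theorem 4(a).* Lemma 5 with $r=R$, $N=2$ and $f=1_{B(x,2R)}$ gives

$$E(x,2R)\le C_2\max_{z\in B(x,3R)}E(z,R).$$

Let $y\in B(x,R)$ and $z\in B(x,3R)$. If $R>1$, then $y$ and $z$ are joined by at most eight steps of length less than $R$, so $E(z,R)\le T_0^8E(y,R)$. If $R\le1$, then $E(z,R)\le E(y,R)/p_0$ by (7). This proves (TC). ∎

### The Green kernel

The next estimate is known [GT, B]. We include a proof, which is a compact form of Barlow's argument of moving both variables of the kernel.

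**Lemma 6.** *For each $K\ge2$ there is $C=C(K,H_1)$ such that, for all $x$ and $R>0$, the kernel $g=g_{B(x,2R)}$ and the resistance $\rho=\rho(x,R,2R)$ satisfy*

$$g(x,\cdot)\ge\rho/C\ \text{ on }B(x,R),\qquad g(x,\cdot)\le C\rho\ \text{ off }B(x,R/K).$$

*Proof.* If $R\le1$, then $B(x,R)=\{x\}$, and $g(x,\cdot)\le g(x,x)=\rho$ by the maximum principle and (5). So let $R>1$ and $r=R/K$.

Suppose that a geodesic of length less than $R$ joins $a,b\in B(x,R)$ and stays at distance at least $r/4$ from a vertex $c$. The geodesic lies in $B(x,3R/2)$, so $g(c,\cdot)$ is harmonic in the ball of radius $r/4$ about each of its points. At most $\lceil16K\rceil$ applications of (6) give

$$g(c,a)\asymp g(c,b).\tag{8}$$

We claim that $g(x,y)\asymp g(x,z)$ for all $y,z\in B(x,R)\setminus B(x,r)$. If $d(y,z)\le r/2$, this is (8) with $c=x$.

Otherwise all sides of the triangle $xyz$ have length at least $r/2$, and its two shortest sides have length less than $R$. Name its vertices $a,b,c$ so that $ac$ is a longest side. For $q$ on a geodesic from $a$ to $b$,

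$$d(q,c)\ge d(a,c)-d(a,q)\ge d(q,b),\qquad\text{so}\qquad 2d(q,c)\ge d(b,c)\ge r/2.$$

Thus (8) gives $g(c,a)\asymp g(c,b)$. Exchanging $a$ and $c$ gives $g(a,c)\asymp g(a,b)$. By symmetry of $g$ all three values are comparable, which proves the claim.

The sphere $S$ in (5) lies in $B(x,R)\setminus B(x,r)$. Hence $g(x,\cdot)\asymp\rho$ on this annulus. The maximum principle extends the lower bound to $B(x,R)\setminus S$ and the upper bound to $B(x,2R)\setminus B(x,R)$. Off $B(x,2R)$ the kernel vanishes. ∎

*Proof of Theorem 4(b).* Replacing $K$ in (aD) by a power, assume $K\ge2$. Let $R\ge1$, and use the notation of Lemma 6. Then

$$E(x,2R)=\sum_yg(x,y)\mu(y)\ge C^{-1}\rho\,V(x,R)\ge(CD)^{-1}\Phi(x,R).$$

For the upper bound, the function $g(x,\cdot)-g_{B(x,R/K)}(x,\cdot)$ is harmonic in $B(x,R/K)$ and at most $C\rho$ outside it. So it is at most $C\rho$ everywhere. Sum it against $\mu$ over $B(x,2R)$ and apply (3), whose proof used only (VD):

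$$E(x,2R)\le E(x,R/K)+CD^4\Phi(x,R).$$

Apply this to each radius $K^{-j}R\ge1$ in turn, using the monotonicity of $E(x,\cdot)$ between steps. By (7) and (aD),

$$E(x,2R)\le p_0^{-1}+CD^4\sum_{j\ge0}2^{-j}\,\Phi(x,R).$$

Finally, Lemma 2 with $m\ge1$ and (3) give $1\le D^4\Phi(x,R)$. Therefore $E(x,2R)\le D^4(p_0^{-1}+2C)\Phi(x,R)$. ∎

*Proof of Theorem 4(c).* Put $A=B(x,R)$, $B=B(x,2R)$ and $U=B(x,4R)$. Let $e$ and $e'$ be the equilibrium densities of $A$ in $B$ and in $U$.

A ball $B(y,R/2)$ either misses $A$ or lies in $B$. In both cases $G_{B(y,R/2)}e\le G_Be\le1$. Lemma 5 gives $G_Ue\le C_8$. Since $G_Ue'=1$ on $A$, (4) yields

$$\frac1{\rho(x,R,2R)}=\langle e,G_Ue'\rangle=\langle G_Ue,e'\rangle\le\frac{C_8}{\rho(x,R,4R)}.$$

For the other inequality, Lemma 6 with radius $2R$ and $K=4$ gives $g_U(x,\cdot)\le C\rho(x,2R,4R)$ off $B(x,R/2)$. If $R>1$, the sphere $S$ lies off $B(x,R/2)$, and (5) finishes the proof. If $1/2<R\le1$, take a neighbour $y\ne x$ of $x$ and use $\rho(x,R,4R)=g_U(x,x)\le g_U(x,y)/p_0$. If $R\le1/2$, then $\rho(x,R,4R)=\rho(x,2R,4R)$. ∎
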